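\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem 1}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\av}{\mathrm{Av}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\pd}{\mathbf{1324}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Permutations avoiding 1324 and stacks of plane forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the growth rate of the class of permutations avoiding the pattern $\pd$ exceeds $11.4$. The largest lower bound reported in the literature is $10.7255$, and the true value is estimated to be $11.600$. Our permutations are built from interleaved plane forests, threaded onto long paths. In the process, we establish an entropy criterion that converts suitable probability distributions on finite interleavings into lower bounds on the growth rate.
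\end{abstract}

\section{Introduction}

How many permutations of length $n$ avoid $\pd$? For every other pattern of length four the answer has been known since the 1990s. For this one, we cannot yet identify the limit
\[
\mu \;=\; \gr(\av(\pd)) \;=\; \lim_{n\to\infty}|\av_n(\pd)|^{1/n}.
\]
The limit exists and is finite, by the results of Arratia~\cite{Arratia} and Marcus \& Tardos~\cite{MT}. Since the class is closed under skew sums, $|\av_n(\pd)|\leq\mu^n$ for every $n$. From the first fifty terms of the enumeration, Conway, Guttmann \& Zinn-Justin~\cite{CGZ} estimate that $\mu=11.600\pm0.003$.

Proven lower bounds have stayed well short of this. Albert, Elder, Rechnitzer, Westcott \& Zabrocki~\cite{AERWZ} reached $9.47$ using finite automata. Bevan~\cite{Thesis,Bevan} obtained $9.81$ by interleaving trees in Hasse graphs. Bevan, Brignall, Elvey Price \& Pantone~\cite{BBEP} then embedded the class in a staircase grid class, enumerated its two-cell \emph{dominoes}, and proved that $10.271\leq\mu\leq13.5$. Norton~\cite{Norton} recently raised the lower bound to $10.412$ with the help of the Harris inequality, and the unrefereed preprints of Gu~\cite{Gu} and Kawane~\cite{Kawane} report $32/3$ and $10.7255$ respectively (see~\cite{KM}). From above, Brignall~\cite{Brignall} has obtained $13.168$, and Kleiner \& Mansour~\cite{KM} $12.864$.

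Our result brings the lower bound to within two per cent of the numerical estimate.

\begin{thm}\label{thmMain}
$\gr(\av(\pd))>11.4$.
\end{thm}

We take from earlier work the red and blue trees of~\cite{Thesis}, together with the idea of a fringe of red vertices over which a blue tree may spread, and the staircase of~\cite{BBEP}. To these we add two ingredients. The first is a \emph{spine} in each cell, a path containing a positive proportion of its points, from which small trees hang. (Bevan~\cite[Section~16.1]{Thesis} remarks on long paths in pictures of large avoiders.) The second is a random domino in which the two cells have exactly the same distribution. Copies of such a domino can be chained together along the staircase, with no need for connecting cells. The chaining itself is the standard conditionally independent gluing used in entropy proofs of homomorphism inequalities; see, for example,~\cite{KR}.

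In the next section, we describe the staircase in terms of forests, and in Section~\ref{sectSpines} we add the spines. The entropy criterion is proved in Section~\ref{sectGluing}. Section~\ref{sectCounting} contains two elementary estimates for numbers of interleavings, which we use in Section~\ref{sectPieces} to analyse our random construction. We complete the proof in Section~\ref{sectSum}. Apart from evaluating explicit formulae, the numerical work consists of two small tables of finite sums. Logarithms are natural, and $H$ denotes Shannon entropy.

\section{Stacks of forests}\label{sectStacks}

All our trees and forests are rooted and plane. We write $|\sigma|$ for the number of vertices of a forest~$\sigma$, and ``descendant'' always means proper descendant.

An \emph{interleaving} of a red forest $\sigma$ with a blue forest $\tau$ is a list of all their vertices in which $\sigma$ appears in preorder, $\tau$ appears in postorder, and there is no subsequence
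\begin{equation}\label{eqBad}
u',\;v,\;u,\;v' \qquad\text{with $v'$ a descendant of $v$ in $\sigma$, and $u'$ a descendant of $u$ in $\tau$.}
\end{equation}
Concatenating interleavings yields an interleaving, as does deleting whole trees. Reversing the list and exchanging the colours yields an interleaving of the mirror image of $\tau$ with the mirror image of $\sigma$. We call this operation the \emph{half-turn}.

A \emph{stack} of height $K$ consists of forests $\sigma_1,\ldots,\sigma_K$ together with, for each $j<K$, an interleaving $w_j$ of $\sigma_j$ (red) with $\sigma_{j+1}$ (blue). The following is a restatement of the staircase construction of~\cite{BBEP}; we include a proof for completeness.

\begin{lemma}\label{lemStack}
The number of stacks with prescribed sizes $|\sigma_j|=n_j$ is at most $\mu^{n_1+\dots+n_K}$.
\end{lemma}

\begin{proof}
Let $w_0$ list $\sigma_1$ in postorder and let $w_K$ list $\sigma_K$ in preorder. Plot one point for each vertex, so that the points read $w_1w_3w_5\ldots$ from left to right and $w_0w_2w_4\ldots$ from top to bottom. The forests then occupy the cells of a descending staircase. Cell $j$ is above cell $j+1$ if $j$ is odd, and to its left if $j$ is even. The sizes determine the cell boundaries, and a forest is determined by its preorder and postorder, so the stack can be recovered from the permutation. It remains to show that the permutation avoids $\pd$.

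Within an odd cell, one point is southwest of another precisely if it is its ancestor. Within an even cell, this happens precisely if it is its descendant. Between different cells, a point can be southwest of another only if the first is in an even cell and the second is in an adjacent odd cell.

Suppose $a,b,c,d$ form a $\pd$. If $b$ and $c$ share an odd cell, they are both ancestors of $d$. If they share an even cell, they are both ancestors of $a$. Either way, one is an ancestor of the other, which is impossible as they form an inversion. So $a$ is in an even cell, $d$ is in an adjacent odd cell, and each of these cells contains one of $b$ and $c$. If the two cells share a column, then $a,b,c,d$ is an instance of~\eqref{eqBad}. If they share a row, then $d,b,c,a$ is one.
\end{proof}

\section{Spines}\label{sectSpines}

A \emph{cut} of an interleaving is a gap in the list, possibly at one end, that does not lie between two vertices of the same tree. A \emph{marked} interleaving has some identical marks placed at its cuts, any number being allowed at each cut. A \emph{marked stack} is a stack of marked interleavings. We now strengthen Lemma~\ref{lemStack} by showing that a mark costs only half as much as a vertex.

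\begin{prop}\label{propSpine}
Let $\BB$ be a set of marked stacks of height $K$, in all of which $|\sigma_j|=n_j$ for each $j$ and every interleaving has exactly $s$ marks. Then
\[
|\BB|\;\leq\;\mu^{\,n_1+\dots+n_K+Ks/2}.
\]
\end{prop}

\begin{proof}
We encode forests by their bracket words, in which the opening brackets list the vertices in preorder and the closing brackets list them in postorder. A cut of $w_j$ determines a gap between the trees of $\sigma_j$, and also one between the trees of $\sigma_{j+1}$.

Let $L>K$, and choose a sequence $A_L,\ldots,A_1,B_1,\ldots,B_L$ of elements of $\BB$, with $B_1,\ldots,B_K$ fixed in advance. Define a forest $\Sigma_j$ by concatenating the bracket words of the $j$th forests of these stacks and inserting further brackets as follows.
\begin{itemize}
\item In each $A_i$, insert an opening bracket for each mark of $w_j$, in the corresponding gap. If $j=K$, insert $s$ opening brackets at the start instead.
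\item In each $B_i$ with $i>j$, insert a closing bracket for each mark of $w_{j-1}$, in the corresponding gap. If $j=1$, insert $s$ closing brackets at the end instead.
\item Append $js$ closing brackets to the whole word.
\end{itemize}
The new brackets form $Ls$ nested pairs, whose vertices we call the \emph{spine} of $\Sigma_j$. A spine vertex that opens in $A_i$ closes in $B_{i+j}$, or in the appended part if $i+j>L$. The other vertices keep their original descendants.

To interleave $\Sigma_j$ with $\Sigma_{j+1}$, concatenate the $j$th interleavings of the $2L$ stacks. Replace the marks in each $A_i$ by the corresponding spine vertices of $\Sigma_j$. Replace the marks in each $B_i$ with $i>j+1$ by the corresponding spine vertices of $\Sigma_{j+1}$. Erase the other marks, and append the remaining spine vertices of $\Sigma_{j+1}$.

Suppose this list contains an instance $u',v,u,v'$ of~\eqref{eqBad}. If neither $u$ nor $v$ is a spine vertex, the instance lies in one of the original interleavings, which is impossible. If exactly one of them is a spine vertex, it lies between two vertices of one of the original trees, which is impossible since marks are at cuts. So both are spine vertices. Let $v$ open in $A_i$. As $u'$ precedes $v$, the vertex $u$ opens in $A_{i'}$ for some $i'\geq i$. Hence $u$ is listed in $B_{i'+j+1}$ or in the appended part. But every descendant of $v$ is listed by the end of $B_{\min(i+j,\,L)}$. So $v'$ precedes $u$, a contradiction.

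We have thus built a stack with $L(2n_1+\dots+2n_K+Ks)$ vertices, whose forests have prescribed sizes. The spine of $\Sigma_j$ can be recognised, since it consists of the vertices still open after $L(2n_j+s)$ brackets. Marks are erased only from the fixed stacks $B_1,\ldots,B_K$. So the chosen sequence can be recovered, and Lemma~\ref{lemStack} gives
\[
|\BB|^{2L-K}\;\leq\;\mu^{L(2n_1+\dots+2n_K+Ks)}.
\]
The result follows on letting $L$ tend to infinity.
\end{proof}

\section{Gluing random pieces}\label{sectGluing}

For $0<p<\frac12$, let $\GG_p$ be the distribution that gives each tree $T$ the probability $p^{|T|-1}(1-p)^{|T|}$. This is the Galton--Watson tree in which a vertex has $i$ children with probability $(1-p)p^i$. It is invariant under mirroring, and its mean size is $(1-p)/(1-2p)$. If $\xi=p(1-p)$, then the sum of $\xi^{|T|}$ over all trees is $p$, and the corresponding sum over all forests is $1/(1-p)$.

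A \emph{piece} is a non-empty interleaving with no cuts other than its two ends. Let $\Pi$ be a random piece of finite expected size, and hence of finite entropy. Concatenating independent copies $\Pi_1,\Pi_2,\ldots$ produces an infinite sequence of red trees and an infinite sequence of blue trees. We say that $\Pi$ is \emph{matched} if
\begin{itemize}
\item its distribution is invariant under the half-turn, and
\item there is a random finite sequence of trees, the \emph{pad}, independent of the pieces, such that the pad followed by the red sequence has the same distribution as the blue sequence.
\end{itemize}

Fix $r\in(0,1)$ and $\zeta\in(0,\frac12)$, and give each tree the weight
\[
a(T)\;=\;r^{|T|}\sqrt{\GG_\zeta(T)}\;=\;w\,x^{|T|},
\qquad\text{where}\quad w=\zeta^{-1/2},\quad x=r\sqrt{\zeta(1-\zeta)}.
\]
The \emph{score} of a random object $Y$ made of trees is
\[
S(Y)\;=\;H(Y)\:+\:\EE\sum_{T\in Y}\log a(T),
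\]
where the sum is over its trees of both colours.

\begin{prop}\label{propGlue}
If $\Pi$ is matched and $S(\Pi)\geq\log(1-r)$, then $\mu\geq r^{-2}$.
\end{prop}

\begin{proof}
Let $t$ and $n$ be the expected numbers of red trees and of red vertices in $\Pi$. By symmetry, the blue expectations are the same. After each piece we place an independent number of marks, equal to $i$ with probability $(1-r)r^i$. The mean number of marks is $m=r/(1-r)$, and a piece together with its marks has entropy
\[
h\;=\;H(\Pi)-\log(1-r)-m\log r.
\]
Let $c$ be the expectation of $\sum\log\GG_\zeta(T)$, summed over the red trees of $\Pi$. By symmetry again, $c=\EE\sum_{T\in\Pi}\log a(T)-2n\log r$. So our hypothesis says that
\begin{equation}\label{eqHC}
h+c\;\geq\;-(2n+m)\log r.
\end{equation}

Fix $K$ and a small $\varepsilon>0$, and let $N$ tend to infinity. Form a random marked interleaving~$D$ as follows. List the pad, coloured red, followed by $\Pi_1,\Pi_2,\ldots$. Put marks after the first $\lfloor(1-\varepsilon)N\rfloor$ pieces only. Then delete all but the first $\lfloor tN\rfloor$ trees of each colour. Since $\Pi$ is matched, the red forest $\sigma$ and the blue forest $\tau$ of $D$ have the same distribution, $\pi$ say.

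Call the outcome \emph{typical} if the following hold, with suitable implied constants that depend only on $\Pi$, $r$ and $\zeta$.
\begin{enumerate}
\item The pad has at most $N$ trees, and nothing is deleted from the first $\lfloor(1-\varepsilon)N\rfloor$ pieces.
\item That sequence of pieces and marks has probability at most $e^{-(h-O(\varepsilon))N}$.
\item Each forest has at most $(n+O(\varepsilon))N$ vertices, and there are at most $mN$ marks.
\item $\pi(\sigma)\geq e^{(c-O(\varepsilon))N}$.
\end{enumerate}
The first three hold with probability tending to $1$, by the law of large numbers. For the fourth, let $\psi(\sigma)$ be the product of $\GG_\zeta(T)$ over the trees of $\sigma$. This is a probability distribution on forests with $\lfloor tN\rfloor$ trees, so $\PP[\pi(\sigma)<e^{-\varepsilon N}\psi(\sigma)]\leq e^{-\varepsilon N}$. Moreover, $\log\psi(\sigma)$ is a decreasing affine function of $|\sigma|$, and is at least $(c-O(\varepsilon))N$ whenever the third condition holds. So the outcome is typical with probability tending to $1$.

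In a typical outcome, $D$ and the length of the pad determine the first $\lfloor(1-\varepsilon)N\rfloor$ pieces and their marks, since we can split $D$ at its cuts. Hence, for every $d$,
\[
\PP[D=d\text{ and the outcome is typical}]\;\leq\;(N+1)\,e^{-(h-O(\varepsilon))N}.
\]

Now build a marked stack by choosing $\sigma_1$ according to $\pi$ and, for $j=1,\ldots,K-1$, repeating the experiment conditioned on its red forest being $\sigma_j$. Its blue forest is taken as $\sigma_{j+1}$. Every step has the same distribution as the original experiment, so for large $N$ all the steps are typical with probability at least $\frac12$. The probability of obtaining any particular stack through typical steps is at most
\[
\pi(\sigma_1)\prod_{j=1}^{K-1}\frac{(N+1)\,e^{-(h-O(\varepsilon))N}}{\pi(\sigma_j)}
\;\leq\;e^{-(K-1)(h+c-O(\varepsilon))N}.
\]
So typical steps produce at least $\frac12e^{(K-1)(h+c-O(\varepsilon))N}$ different marked stacks. At the cost of a factor polynomial in $N$, we may fix the size of each forest and the number of marks in each interleaving. We then append marks to bring each of these numbers up to $\lceil mN\rceil$. By Proposition~\ref{propSpine},
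\[
K\big(n+\tfrac m2+O(\varepsilon)\big)\log\mu\;\geq\;(K-1)\big(h+c-O(\varepsilon)\big).
\]
Let $\varepsilon\to0$ and $K\to\infty$, and apply~\eqref{eqHC}.
\end{proof}

For example, let $\Pi$ be a single vertex, equally likely to be red or blue. Its score tends to $\log 2r$ as $\zeta\to0$, and we recover the bound $\mu\geq9$.

\section{Counting interleavings}\label{sectCounting}

The two estimates we need depend only on the numbers of vertices and trees. Let
\[
Q(f,n;f',n')\;=\;\binom{n+f'}{n}+\binom{n'+f}{n'}-\binom{n+n'}{n}.
\]

\begin{lemma}\label{lemCount}
Suppose $\sigma$ has $f$ vertices and $n$ trees, and $\tau$ has $f'$ vertices and $n'$ trees.
\begin{enumerate}
\item[(a)] There are at least $Q(f,n;f',n')+(f-n)(f'-n')$ interleavings of $\sigma$ with $\tau$.
\item[(b)] If neither forest is empty, at least $Q(f-1,n-1;f'-1,n'-1)$ interleavings begin with a blue vertex and end with a red one.
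\end{enumerate}
Both expressions are non-decreasing in each variable, subject to $n\leq f$ and $n'\leq f'$.
\end{lemma}

\begin{proof}
A list in which each red tree is contiguous contains no instance of~\eqref{eqBad}, and there are $\binom{n+f'}{n}$ such lists. Similarly, there are $\binom{n'+f}{n'}$ in which each blue tree is contiguous, and $\binom{n+n'}{n}$ with both properties. A further $(f-n)(f'-n')$ interleavings are obtained by breaking each forest once, inside a tree, and listing the four parts in the order red, blue, red, blue. This proves~(a). For~(b), count the first two families with the first blue item and the last red item held in place.

Monotonicity in $f$ is clear. Increasing $n$ by one increases $Q$ by $\binom{n+f'}{n+1}-\binom{n+n'}{n+1}$, which is at least $f'-n'$. The other two variables follow by symmetry.
\end{proof}

By the \emph{truncated} bounds, we mean those obtained by replacing $f$ and $f'$ by their minima with~$7$, and $n$ and $n'$ by their minima with $4$. By monotonicity, they are still lower bounds.

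\section{Pieces with a regular structure}\label{sectPieces}

We use three kinds of piece: a red tree with blue trees nested inside it, the half-turn of such a piece, and a red tree crossing a blue tree, with further trees nested inside each. The nested trees are always independent samples from one distribution, $\GG_q$. It is this feature that makes the piece matched. Our parameters are
\[
r=11.4^{-1/2},\qquad \zeta=0.286,\qquad p=0.27,\qquad q=0.21,\qquad \alpha=0.35,\qquad \beta=0.29 .
\]
We put $\xi=p(1-p)$ and $\eta=q(1-q)$, so that
\[
\log w\approx0.625882,\qquad \log(x/\xi)\approx-0.387081,\qquad \log(x/\eta)\approx-0.214755 .
\]

\subsection{Whole trees and split trees}

A \emph{whole tree} is a red tree $T$ with distribution $\GG_p$. Its \emph{sites} are its non-root vertices.

A \emph{split tree} is a pair $(T,k)$, with $T$ a red tree and $1\leq k<|T|$, chosen with probability $\xi^k\eta^{|T|-k}/Z$. Its \emph{head} consists of the first $k$ vertices in preorder. The rest form its \emph{tail}, which is a union of complete subtrees and so is a forest. Its \emph{sites} are the vertices in positions $2,\ldots,k+1$.

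Summing over $k$ shows that the tree in a split tree has the distribution
\begin{equation}\label{eqDelta}
\Delta(T)\;\propto\;\xi^{|T|-1}-\eta^{|T|-1},
\end{equation}
and that $Z=(\eta p-\xi q)/(\xi-\eta)=pq/(1-p-q)$. Differentiating $\log Z$ gives the mean sizes of the head and tail:
\[
\bar k=\frac{(1-p)(1-q)}{(1-2p)(1-p-q)}\approx2.410953,
\qquad
\bar f=\frac{(1-p)(1-q)}{(1-2q)(1-p-q)}\approx1.912135 .
\]

Write the tail as $F_0F_1$, where $F_0$ consists of the subtrees rooted at the first tail vertex and at its right siblings. The weight of a split tree factorises. So $F_0$ is independent of everything else, and is a non-empty forest chosen with probability $(1-q)\eta^{|F_0|}/q$.

If the first tail vertex has depth $d$, then the head has total weight $p^d$, and $F_1$ is a concatenation of $d-1$ arbitrary forests. Thus $F_1$ is a sequence of independent $\GG_q$ trees, whose length is $i$ with probability proportional to
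\[
q^i\,[z^i]\sum_{d\geq1}\frac{p^d}{(1-z)^{d-1}}\;=\;q^i\,[z^i]\frac{p(1-z)}{1-p-z}.
\]
Let $\theta=pq/((1-p)(1-q))$. For $i\geq1$, it follows that
\begin{equation}\label{eqTheta}
\PP[F_1\text{ has at least $i$ trees}]\;=\;\theta\Big(\frac{q}{1-p}\Big)^{i-1}\;\geq\;\theta^{\,i}.
\end{equation}

\subsection{Slots and fringes}

Given a whole tree or a split tree, list its vertices in preorder. Before each site, insert \emph{slots} by making repeated independent attempts until the first failure. An attempt succeeds with probability $\alpha$ if the preceding item in the list is a leaf, and with probability $\beta$ if it is an internal vertex or a slot.

Consider a slot, and let $v$ be the first vertex after it. The \emph{fringe} of the slot is the longest run of subtrees, rooted at the siblings immediately to the left of $v$, such that no other slot comes after the first vertex of the run and before the given slot. It may be empty. The fringes are disjoint, and deleting them all leaves the \emph{core}. A slot is \emph{free} if, in the core, it is not immediately preceded by a leaf.

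Let $y=\xi(1-\beta)$ and $\kappa=(1-\alpha)/(1-\beta)$. Define a distribution $\FF$ on forests by
\[
\FF(\varnothing)=P_0,\qquad
\FF(\Phi)=P_0\,\frac{\alpha}{\beta}\,y^{|\Phi|}\kappa^{\ell-1}\quad\text{if $\Phi$ has $\ell\geq1$ leaves.}
\]
Decomposing a non-empty forest at its first root shows that the sum $\varphi$ of the weights $y^{|\Phi|}\kappa^{\ell-1}$ is the smaller root of $\varphi=y(1+\varphi)(1+\kappa\varphi)$. Thus $\varphi\approx0.198057$, and $P_0=(1+\alpha\varphi/\beta)^{-1}\approx0.807080$.

\begin{lemma}\label{lemFringe}
Given the core, the fringes are independent, and the fringe of each free slot has distribution $\FF$.
\end{lemma}

\begin{proof}
In a core, every fringe is empty. The configurations with a given core are obtained, once each, by inserting an arbitrary forest immediately before each slot, as left siblings of the next vertex. In a split tree, the inserted vertices belong to the head. No insertion changes whether a vertex of the core is a leaf.

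The probability of a configuration is proportional to a product of local factors: $\xi$ or $\eta$ for each vertex, $\alpha$ or $\beta$ for each slot, and $1-\alpha$ or $1-\beta$ for each site. Inserting a forest $\Phi$ introduces factors for its own vertices and may change the factor of its own slot, but affects no others. This proves independence.

If the slot is free and $\Phi$ has $\ell\geq1$ leaves, then exactly $\ell-1$ vertices of $\Phi$ follow a leaf, and the factor of the slot changes from $\beta$ to $\alpha$. So the probability is multiplied by $(\alpha/\beta)\,y^{|\Phi|}\kappa^{\ell-1}$.
\end{proof}

We also need some expected values, each of which we divide by the expected number of sites. A site follows a leaf precisely when it has a left sibling. The forest of subtrees rooted at the left siblings of a site may be replaced by any other forest, and has weight $\xi$ per vertex. So the proportion of sites that follow a leaf is $p$. The number of slots per site is therefore
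\[
\nu\;=\;\frac{p\alpha+(1-p)\beta}{1-\beta}\;\approx\;0.431268 .
\]
Of these, $\nu-p\alpha$ do not follow a leaf, and they are exactly the free slots with empty fringe. So, by Lemma~\ref{lemFringe}, the number of free slots per site is
\[
\nu_0\;=\;(\nu-p\alpha)/P_0\;\approx\;0.417267 .
\]
Finally, if $H_2$ is the binary entropy function, the entropy of the attempts, per site, is
\[
e\;=\;p\,H_2(\alpha)+(1-p+\nu)\,H_2(\beta)\;\approx\;0.874069 .
\]

\subsection{Filling the slots}

We now fill the slots independently with blue trees. The root of each blue tree $U$ is placed at its slot. Let $U^\circ$ be the forest that remains when this root is removed.

\emph{At a free slot}, with fringe $\Phi$, we choose $U$ so that its marginal distribution is $\GG_q$ and the joint distribution of the size classes of $\Phi$ and $U^\circ$ is that in Table~\ref{tabOne}. Given its size class, $U$ is independent of $\Phi$. We then replace the vertices of $\Phi$ in the list by a uniformly random interleaving of $\Phi$ with $U^\circ$.

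\emph{At any other slot}, the preceding item is a leaf. We choose $U$ from $\GG_q$, independently of everything else, and interleave $U^\circ$ uniformly with that one leaf.

In both cases, the red vertices involved form complete subtrees, and they all precede the root of $U$. So no instance of~\eqref{eqBad} has its blue vertices in $U$. We call the result a \emph{dressed} whole tree or split tree. By Lemma~\ref{lemFringe},
\begin{equation}\label{eqIID}
\text{given the core, the blue trees are independent, each with distribution $\GG_q$.}
\end{equation}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|ccccc}
 & $|U^\circ|$ & $1$ & $2$ & $3$ & $4$ & $\geq5$\\
$|\Phi|$ & marginal & $.131061$ & $.043486$ & $.018036$ & $.008378$ & $.009039$\\ \hline
$1$     & $.136311$ & $251\;(0.69)$ & $104\;(1.09)$ & $48\;(1.38)$ & $24\;(1.60)$ & $28\;(1.91)$\\
$2$     & $.036539$ & $79\;(1.09)$  & $42\;(1.74)$  & $23\;(2.18)$ & $13\;(2.51)$ & $17\;(2.95)$\\
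$3$     & $.012238$ & $29\;(1.38)$  & $18\;(2.18)$  & $10\;(2.69)$ & $6\;(3.06)$  & $8\;(3.55)$\\
$\geq4$ & $.007831$ & $19\;(1.72)$  & $14\;(2.68)$  & $9\;(3.25)$  & $5\;(3.66)$  & $7\;(4.17)$
\end{tabular}
\caption{Joint probabilities of the size classes, in units of $10^{-4}$. Those involving an empty forest are determined by the exact marginals, and are positive. In brackets are lower bounds on the mean logarithm of the number of interleavings.}
\label{tabOne}
\end{table}

Each bracketed entry is the expectation of the logarithm of the truncated bound of Lemma~\ref{lemCount}(a), conditional on the two size classes and rounded down. These expectations are finite sums, computed as follows. Let $B_\kappa(f,n)$ be the sum of $\kappa^{\ell-1}$ over forests with $f$ vertices and $n$ trees, where $\ell$ counts leaves. The probabilities that $\Phi$ and $U^\circ$ have $f\geq1$ vertices and $n$ trees are, respectively,
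\[
P_0\tfrac{\alpha}{\beta}\,B_\kappa(f,n)\,y^f
\qquad\text{and}\qquad
(1-q)\,B_1(f,n)\,\eta^f .
\]
The truncated cases follow by subtraction from the probabilities of having $n$ trees, which are $P_0\frac{\alpha}{\beta}\kappa^{n-1}(y+y\varphi)^n$ and $(1-q)q^n$. For example, two forests of size two have five interleavings if both are single edges, and six otherwise. So the corresponding entry is $\log6-\frac{1}{2(1+\kappa)}\log\frac65\approx1.744$.

\begin{lemma}\label{lemDress}
Dressing a whole tree or a split tree increases its score by at least $\gamma=0.3778$ times its expected number of sites.
\end{lemma}

\begin{proof}
All the random choices can be recovered from the result, the slots being the positions of the blue roots. So we can apply the chain rule for entropy. The attempts contribute $e$ per site. A tree with distribution $\GG_q$ has score
\[
s_q\;=\;\log(wq)+\frac{1-q}{1-2q}\log(x/\eta)\;\approx\;-1.227277 .
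\]
At a free slot, we subtract from this the mutual information of the two size classes, and add the mean logarithm of the number of interleavings. From Table~\ref{tabOne}, the former is less than $0.03072$ and the latter exceeds $0.10366$, so the net gain exceeds $0.0729$. At any other slot, nothing is subtracted, and the first row of the table shows that the gain exceeds $0.193$. The total per site is thus at least
\[
e+\nu s_q+0.0729\,\nu_0+0.193\,(\nu-\nu_0)\;\approx\;0.377905 .\qedhere
\]
\end{proof}

\subsection{The three kinds of piece}

A \emph{red piece} is a dressed whole tree. It begins with the root of its red tree and ends with the last vertex of that tree, so it is indeed a piece. A \emph{blue piece} is the half-turn of a red piece. By Lemma~\ref{lemDress}, each has score at least
\begin{equation}\label{eqS1}
S_1\;=\;\log(wp)+\frac{1-p}{1-2p}\log(x/\xi)+\frac{p}{1-2p}\,\gamma .
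\end{equation}

A \emph{crossing piece} is made from two dressed split trees, with tails $F=F_0F_1$ and $F'=F_0'F_1'$. They are independent, except that the size classes of $F_0$ and $F_0'$ have the joint distribution in Table~\ref{tabTwo}. We apply the half-turn to the second, so that its tail becomes a blue forest preceding its head. The piece consists of three parts, in this order:
\begin{enumerate}
\item the head of the first split tree, with its nested blue trees;
\item an interleaving of the two tails, chosen uniformly from those that begin with a blue vertex and end with a red one;
\item the head of the second split tree, with its nested trees, which are now red.
\end{enumerate}

We have already seen that no instance of~\eqref{eqBad} involves a nested tree. In an instance involving only the two split trees, $v$ and $u$ would lie between the first vertex of the blue tree and the last vertex of the red tree. They would then belong to the tails, as would their descendants, and this is excluded in the second part. So we have an interleaving. Its two split trees overlap, so it is a piece. The second part can be recognised, since it runs from the first vertex of the last blue tree to the last vertex of the first red tree. Hence all the random choices can again be recovered.

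\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{cc|ccccc}
size & marginal & $1$ & $2$ & $3$ & $4$ & $\geq5$\\ \hline
$1$     & $.624100$ & $\ast\;(0.01)$ & $\ast\;(0.08)$ & $\ast\;(0.12)$ & $\ast\;(0.15)$ & $\ast\;(0.19)$\\
$2$     & $.207076$ & & $485\;(0.63)$ & $218\;(0.93)$ & $105\;(1.13)$ & $116\;(1.37)$\\
$3$     & $.085885$ & & & $112\;(1.36)$ & $58\;(1.65)$ & $71\;(1.98)$\\
$4$     & $.039895$ & & & & $32\;(1.99)$ & $41\;(2.38)$\\
$\geq5$ & $.043043$ & & & & & $56\;(2.82)$
\end{tabular}
\caption{Joint probabilities of the size classes of $F_0$ and $F_0'$, in units of $10^{-4}$. The table is symmetric. Starred entries are determined by the exact marginals, and are positive. In brackets are lower bounds on the mean logarithm of the number of choices for the second part.}
\label{tabTwo}
\end{table}

Each bracketed entry in Table~\ref{tabTwo} is the conditional expectation of the logarithm of the truncated bound of Lemma~\ref{lemCount}(b) for the tails $F$ and $F'$, rounded down. In evaluating it, we take the numbers of trees in $F_1$ and $F_1'$ to be geometric with ratio $\theta$. By~\eqref{eqTheta} and monotonicity, this can only lower the result. The probabilities that $F_0$ and $F_1$ have $f$ vertices and $n$ trees are then
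\[
\frac{1-q}{q}\,B_1(f,n)\,\eta^f
\qquad\text{and}\qquad
(1-\theta)\Big(\frac{\theta}{q}\Big)^{n}B_1(f,n)\,\eta^f ,
\]
where $B_1(f,n)=\frac nf\binom{2f-n-1}{f-1}$ and $B_1(0,0)=1$. The truncated cases follow by subtraction as before.

The mean of the bracketed entries exceeds $0.27355$, and the mutual information of the two size classes is less than $0.03115$. So the second part and the coupling together contribute more than $0.242$. A split tree has $k$ sites, so by Lemma~\ref{lemDress} the score of a crossing piece is at least
\begin{equation}\label{eqS2}
S_2\;=\;2\Big(\log(wZ)+\bar k\big(\log(x/\xi)+\gamma\big)+\bar f\log(x/\eta)\Big)+0.242 .
\end{equation}

Let $\Pi$ be a red, blue or crossing piece with probabilities proportional to $e^{S_1}$, $e^{S_1}$ and $e^{S_2}$ respectively. The colours of its first and last vertices reveal which kind it is, so
\begin{equation}\label{eqScore}
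S(\Pi)\;\geq\;\log\big(2e^{S_1}+e^{S_2}\big).
\end{equation}

\begin{prop}\label{propMatched}
The random piece $\Pi$ is matched.
\end{prop}

\begin{proof}
It has finite expected size, and is invariant under the half-turn by construction. Since
\[
\GG_p(T)\;=\;(1-p)\,\eta^{|T|-1}+(1-p)\big(\xi^{|T|-1}-\eta^{|T|-1}\big),
\]
the distribution $\GG_p$ is a mixture of $\GG_q$ and the distribution $\Delta$ of~\eqref{eqDelta}. Both of these are invariant under mirroring. We may therefore label the red trees of $\Pi$ as \emph{ordinary}, with distribution~$\GG_q$, or \emph{special}, with distribution $\Delta$, as follows.

A red piece contributes one tree, which is either ordinary or special. By~\eqref{eqIID}, a blue piece contributes a run of ordinary trees, which are independent given their number. A crossing piece contributes a special tree followed by such a run. This run is independent of the special tree. Indeed, it comes from the second dressed split tree, which depends on the first only through $F_0'$, and $F_0'$ is independent of the rest of the second dressed split tree.

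It follows that the red sequence has the form
\[
G_1\,T_1\,R_1\;G_2\,T_2\,R_2\;G_3\,T_3\,R_3\;\ldots,
\]
with all terms independent. Here the $T_i$ are the special trees, $R_i$ is the (possibly empty) run of ordinary trees following $T_i$ in its own piece, and $G_i$ is the run contributed by the intervening pieces that have no special red tree. The $G_i$ are identically distributed, as are the $R_i$.

By invariance under the half-turn, the blue sequence is distributed as
\[
G_1\,R_1\,T_1\;G_2\,R_2\,T_2\;G_3\,R_3\,T_3\;\ldots .
\]
Take as the pad an independent copy of $R_1$. Then, in both sequences, each special tree is preceded by a run of independent ordinary trees, whose length is the sum of independent copies of the lengths of $G_1$ and $R_1$. These runs and special trees are all independent, so the two sequences have the same distribution.
\end{proof}

\section{Summing up}\label{sectSum}

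It remains only to substitute the numbers.

\begin{mainthm}
$\gr(\av(\pd))>11.4$.
\end{mainthm}

\begin{proof}
From~\eqref{eqS1} and~\eqref{eqS2},
\begin{align*}
S_1&\;\approx\;-0.683451-0.614281+0.221752\;>\;-1.076,\\
S_2&\;\approx\;2\,(-1.590172-0.022376-0.410641)+0.242\;>\;-3.805 .
\end{align*}
Hence, by~\eqref{eqScore},
\[
e^{S(\Pi)}\;>\;2e^{-1.076}+e^{-3.805}\;>\;0.7041,
\]
whereas $1-r=1-11.4^{-1/2}<0.7039$. For fixed $\Pi$ and $\zeta$, the score is continuous in $r$. So we also have $S(\Pi)\geq\log(1-r)$ for some $r<11.4^{-1/2}$. Propositions~\ref{propGlue} and~\ref{propMatched} now give $\mu\geq r^{-2}>11.4$.
\end{proof}

We have not determined $\mu$, and our construction is certainly not optimal. Part of the remaining gap is due to Lemma~\ref{lemCount} and its truncation, and could be recovered by using exact counts in larger tables. Another part is due to our use of just two distributions of trees, which is what makes the proof of Proposition~\ref{propMatched} so short. The proof of Proposition~\ref{propGlue} needs no such restriction, which prompts the following question.

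\begin{question}
Is $\gr(\av(\pd))$ the supremum of the bounds obtainable from matched random pieces, when $\GG_\zeta$ is replaced by the actual distribution of the red trees?
\end{question}

\end{document}
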